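\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\Qb{{\overline{\mathbb Q}}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\CC{{\mathcal C}}
\def\LL{{\mathcal L}}
\def\BB{{\mathcal B}}
\def\GG{{\mathcal G}}
\def\KK{{\mathcal K}}
\def\UU{{\mathcal U}}
\def\Disc{{\rm Disc}}
\def\Spec{{\rm Spec}\,}
\def\Res{{\rm Res}}
\def\Pic{{\rm Pic}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\def\PGL{{\rm PGL}}
\def\Gr{{\rm Gr}}
\def\ob{{\rm ob}}
\def\sqf{{\rm sqf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{Genus one curves and the number of sextic and septic fields having squarefree discriminant}
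\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct number fields of small discriminant as hyperplane sections of genus one curves. The curves are supplied by Poitou--Tate duality, and no parametrization of them is needed. Assuming Vojta's height inequality, a proof of which has recently been announced, we show that at least $X^{5/6-\epsilon}$ squarefree integers up to $X$ are discriminants of septic fields, and that at least $X^{1-\epsilon}$ are discriminants of sextic fields. The same lower bounds follow for the number of quadratic fields having an unramified $A_7$- or $A_6$-extension.
\end{abstract}

\section{Introduction}

The aim of this article is to produce many number fields of squarefree discriminant in degrees six and seven, which lie beyond the reach of prehomogeneous vector spaces. The standard lower bounds in such degrees count fields defined by a polynomial in one variable, that is, divisors on the projective line. We count divisors on curves of genus one instead. We never write these curves down. They are produced by a duality theorem, and each has a hyperplane section whose discriminant is small compared to the number of curves available.

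All the main results rest on Vojta's height inequality for algebraic points of bounded degree, which we state in \S2.1 and denote by (V). A proof of Vojta's conjecture has just been announced in \cite{OAI}. We have not checked that proof or its exact formulation, and so we carry (V) as an explicit hypothesis. Nothing else conjectural is used.

\subsection{The number of fields having squarefree discriminant}

Let $N_n^\sqf(X)$ be the number of degree $n$ fields whose discriminant is squarefree and less than $X$ in absolute value. Bhargava \cite{Bh} proved that $N_n^\sqf(X)\sim c_nX$ for $n=3,4,5$, and conjectured the same for every $n$. For $n\geq6$, the best lower bound that we know of in the literature is
\begin{equation}\label{bsw}
N_n^\sqf(X)\gg X^{1/2+1/(n-1)}.
\end{equation}
It is due to Bhargava, Shankar and Wang \cite{BSW2}, and improves on \cite{EV} and \cite{BSW1}. The exponent is $7/10$ for $n=6$ and $2/3$ for $n=7$. We prove:

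\begin{theorem}\label{main}
Assume {\rm (V)}. Let $n=6$ or $7$, let $0\leq j<n/2$, and let $\epsilon>0$. As $X\to\infty$, the number of squarefree integers of absolute value less than $X$ that are discriminants of $S_n$-number fields of degree $n$ with $j$ complex places is $\gg_\epsilon X^{5/(n-1)-\epsilon}$. In particular,
\[
{\rm (a)}\quad N_7^\sqf(X)\gg_\epsilon X^{5/6-\epsilon};
\qquad\qquad
{\rm (b)}\quad N_6^\sqf(X)\gg_\epsilon X^{1-\epsilon}.
\]
\end{theorem}

The exponent in (b) is the conjectured one. The exponent in (a) falls short of the conjecture, and in neither case do we obtain an asymptotic formula. The method is also one for small degrees, since $5/(n-1)$ does not exceed the exponent in (\ref{bsw}) once $n\geq9$.

\subsection{Unramified $A_6$- and $A_7$-extensions of quadratic fields}

If a field $K$ of degree $n$ has squarefree discriminant $d$, then its Galois closure has group $S_n$ and is unramified over $\Q(\sqrt d)$ at every finite place (see \cite{Ko}). Kedlaya \cite{Ke} showed that $\gg X^{1/(n-1)}$ values of $d$ up to $X$ arise in this way. Theorem~\ref{main} counts distinct discriminants, so its cases $j=0$ and $j=1$ give:

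\begin{theorem}\label{unr}
Assume {\rm (V)}. Among the real $($resp.\ imaginary$)$ quadratic fields of absolute discriminant less than $X$,
\begin{itemize}
\item[{\rm (a)}] $\gg_\epsilon X^{5/6-\epsilon}$ have an everywhere unramified $A_7$-extension;
\item[{\rm (b)}] $\gg_\epsilon X^{1-\epsilon}$ have an everywhere unramified $A_6$-extension.
\end{itemize}
These extensions may be taken to be Galois over $\Q$ with group $S_7$ and $S_6$, respectively.
\end{theorem}

\subsection{Hyperplane sections of genus one curves}

Both theorems are consequences of the following.

\begin{theorem}\label{ell}
Assume {\rm (V)}, and let $n$, $j$, $\epsilon$ be as in Theorem~$\ref{main}$. For each large integer $H$ there is a set $\EE(H)$ of $\gg_\epsilon H^{10}$ elliptic curves
\[
E:y^2=x^3+Ax+B,\qquad A\ll_\epsilon H^4,\quad B\ll_\epsilon H^6,
\]
with the following property. Each $E\in\EE(H)$ is the Jacobian of a genus one normal curve $C\subset\P^{n-1}_\Q$ having a hyperplane section $\Spec K_E$ such that:
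\begin{itemize}
\item[{\rm (a)}] $K_E$ is an $S_n$-number field of degree $n$ with $j$ complex places, and $\Disc(K_E)$ is squarefree and $O_\epsilon(H^{2n-2+\epsilon})$;
\item[{\rm (b)}] the map $E\mapsto\Disc(K_E)$ has fibers of size $O_\epsilon(1)$.
\end{itemize}
\end{theorem}

The exponent $2n-2$ is not new. Radi\v{c}evi\'c \cite{Ra} showed that an element of odd index $n$ in the Tate--Shafarevich group of $E$ splits over a degree $n$ field of discriminant $O_n(H^{2n-2})$. Our task is to find a suitable curve $C$ for every $E$ in a large family, to make the discriminant squarefree, and above all to prove (b).

\subsection{Method of proof}

For $n\leq5$, genus one normal curves of degree $n$ are counted as lattice points in coregular representations. We replace such a count by a duality argument. If $E$ has suitable multiplicative reduction at $k$ fixed primes, then relaxing the Selmer conditions at those primes forces the existence of $k$ curves $C\subset\P^{n-1}$ with Jacobian $E$. This use of auxiliary primes is in the spirit of Mazur--Rubin \cite{MR}, and the quadratic spaces that occur are those of Poonen--Rains \cite{PR}.

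Each curve $C$ carries two lattices of rank $n$: the lattice $\Lambda$ of integral hyperplanes, and the sublattice $\Lambda'$, of index $O(H^{12})$, of hyperplanes that pass through the nodes of the bad fibers. We show that both lattices are nearly well-rounded for all but boundedly many of the $k$ curves, where the bound does not depend on $k$. A geometric sieve then finds a short vector $s\in\Lambda$ that cuts out a field $K_E$ of squarefree discriminant.

For (b), we regard $C$ together with the zeros of $s$ as a point of the moduli space $M_{1,n}$. The cotangent space there is spanned by the quadratic differentials $(t/s)\omega^2$ with $t\in\Lambda'$. They are integral, apart from logarithmic poles at the primes where two zeros of $s$ collide, and their size is at most about $H^{12/n-2}$. For $n\geq6$ we can make this a negative power of $H$. Vojta's inequality, applied to tuples of points, then shows that only boundedly many such points can share a discriminant. The passage from tuples to uniform bounds follows Caporaso--Harris--Mazur \cite{CHM} and Abramovich \cite{Ab}.

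In Section 2 we isolate this last argument as a general criterion. It is applied three times: to obtain well-rounded lattices in Section 3, to bound the square part of a discriminant in Section 4, and to prove (b) in Section 5.

\section{A general criterion for uniform boundedness}

\subsection{Vojta's inequality}

All heights are absolute and logarithmic, and ${\rm rd}$ denotes the root discriminant. Our hypothesis is \cite[Conjecture~2.3]{Vo}, which is shown in that paper to be equivalent to Vojta's earlier conjecture for algebraic points of bounded degree.

\medskip\noindent
{\bf Hypothesis (V).} {\it Let $Y$ be a smooth projective variety over a number field $k$, with canonical class $K_Y$. Let $D$ be a simple normal crossings divisor on $Y$, let $h$ be the height attached to an ample class, and let $r,\epsilon>0$. Then outside a proper closed subset of $Y$, every point $P$ with $[k(P):k]\leq r$ satisfies}
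\[
h_{K_Y+D}(P)\leq N^{(1)}(D,P)+\log{\rm rd}(k(P))+\epsilon h(P)+O(1).
\]
Here $N^{(1)}(D,P)=[k(P):\Q]^{-1}\sum\log N\mathfrak p$, the sum being over the primes $\mathfrak p$ of $k(P)$ at which $P$ meets $D$ on a fixed integral model. The divisor $D$ may be empty.

\medskip
As usual in the theory of heights, we give the bundle $T_Y(-\log D)$ a norm at each place, induced at almost all places by the model. If $f:Y'\to Y$ is a morphism with $f^{-1}(D)\subset D'$, then $f$ pulls back logarithmic forms to logarithmic forms. Hence
\begin{equation}\label{funct}
\|df(\tau)\|_v\leq c_v\|\tau\|_v
\end{equation}
for all tangent vectors $\tau$, with constants $c_v$ that are almost all equal to $1$.

Let $P\in Y\setminus D$, and let $\varphi$ be a linear form on a subspace of $T_PY$, all defined over a number field $L$. We define the {\it size} of $\varphi$ to be
\[
\prod_w\|\varphi\|_w^{[L_w:\Q_w]/[L:\Q]},
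\]
where $w$ runs over the places of $L$ and $\|\varphi\|_w$ is the operator norm. The size of a top-degree form at $P$ is defined in the same way. If such a form is nonzero, then minus the logarithm of its size is $h_{K_Y+D}(P)+O(1)$.

\subsection{The criterion}

Let $(Y,D)$ be as above and defined over $\Q$, let $\pi:Y\to\P^N$ be a morphism, and fix $r,\kappa,\eta>0$. Given $H>1$, a point $z\in\P^N(\Qb)$ and a positive integer $d\leq H^\kappa$, consider the points $P\in(Y\setminus D)(\Qb)$ with $\pi(P)=z$ that have the following properties:
\begin{enumerate}
\item We have $[\Q(P):\Q]\leq r$ and $h(P)\leq\kappa\log H$, and $\Q(P)$ is unramified at the primes not dividing $d$.
\item There is a positive integer $d_P\leq H^\kappa$ such that $P$ meets $D$ only at primes dividing $d\,d_P$.
\item The dual of $\ker(d\pi_P)$ is spanned by linear forms of size at most $1/(d_PH^\eta)$.
\end{enumerate}

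\begin{theorem}\label{crit}
Assume {\rm (V)}. For all sufficiently large $H$, the number of points $P$ satisfying Conditions $1$--$3$ is bounded independently of $H$, $z$ and $d$.
\end{theorem}

\begin{proof}
By dividing the range of $d_P$ into boundedly many intervals, we may require in addition that $Q\leq d_P\leq QH^{\eta/2}$ for a given $Q\in[1,H^\kappa]$. Let $\Sigma=\Sigma(H,z,d,Q)$ be the resulting set of points, and let $m>N$ be a large integer. The Zariski closure in $Y^m$ of the union of all the sets $\Sigma^m$ with $H\geq H_0$ decreases as $H_0$ grows. It is therefore eventually equal to a fixed closed set $W_\infty$. We claim that $\dim W_\infty<m$ when $m$ is large.

Suppose that $W$ is an irreducible component of $W_\infty$ of dimension $e\geq m$. Tuples with arbitrarily large $H$ are dense in $W$, and the $m$ maps $\pi\circ{\rm pr}_i$ agree on $W$. Choose a resolution $W'\to W$, over a number field $k$, on which the reduced preimage $D'$ of $\bigcup_i{\rm pr}_i^{-1}(D)$ has simple normal crossings. Let $P=(P_1,\ldots,P_m)$ be one of our tuples, with $H$ large, lying outside a suitable proper closed subset of $W$. We regard $P$ as a point of $W'$.

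Let $T_0\subset T_PW'$ be the kernel of the differential of $\pi\circ{\rm pr}_1$, and let $c\leq N$ be its codimension. The differentials of affine coordinates on $\P^N$ at $z$ have size $O(\exp(2h(z)))=O(H^{\kappa'})$, where $\kappa'$ depends only on $Y$, $\pi$ and $\kappa$. The pullbacks of $c$ of them form a basis of the annihilator of $T_0$. Also $T_0$ embeds in $\bigoplus_i\ker(d\pi_{P_i})$, so $e-c$ of the forms in Condition~3 restrict to a basis of the dual of $T_0$. The wedge product of all these is a well-defined nonzero top-degree form at $P$. At each place, a linear form on $T_0$ extends to $T_PW'$ with the same norm. By (\ref{funct}) we obtain
\[
h_{K_{W'}+D'}(P)\geq(m-N)\log(QH^\eta)-N\kappa'\log H-O(1).
\]

On the other hand, outside a fixed finite set of primes, $P$ meets $D'$ only at divisors of $d\prod_id_{P_i}$. The field $k(P)$ has bounded degree and is ramified only at fixed primes and at divisors of $d$, so $\log{\rm rd}(k(P))\leq\log d+O(1)$. An ample height of $P$ on $W'$ is $O(\log H)$. Thus (V), with $\epsilon$ small enough, gives
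\[
h_{K_{W'}+D'}(P)\leq m\log(QH^{\eta/2})+(2\kappa+1)\log H+O(1).
\]
Letting $H\to\infty$, we get $m\eta/2\leq N(\kappa+\eta+\kappa')+2\kappa+1$. This is false for large $m$, and the claim follows.

Now let $\Sigma_0$ be a finite subset of $\Sigma$, with $H$ large. Embed $Y$ in a projective space, and choose a ratio $\lambda$ of two linear forms that is defined and injective on $\Sigma_0$. The image of $W_\infty$ under $(\lambda,\ldots,\lambda)$ has dimension less than $m$. It therefore lies on a hypersurface in $\A^m$ whose degree is bounded in terms of $W_\infty$ alone. This hypersurface contains $\lambda(\Sigma_0)^m$, so its degree is at least $\#\Sigma_0$.
\end{proof}

\section{Genus one curves with well-rounded lattices of hyperplanes}

From now on $n=6$ or $7$, and $\eta>0$ is a small fixed number.

\subsection{The family of elliptic curves}

Let $p_0\geq n$ be a large constant depending only on $n$, and let $k$ be a large integer depending only on $n$ and $\eta$. Choose distinct primes $p_1,q_1,\ldots,q_k$ greater than $p_0$, and put
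\[
S=\{p\leq p_0\}\cup\{p_1,q_1,\ldots,q_k\}.
\]
Write $\Delta=4A^3+27B^2$. Fix an elliptic curve $E_0$, with coefficients $(A_0,B_0)\in\Z^2$, that has good reduction at $p_1$ and split multiplicative reduction of type $I_n$ at each $q_i$. For $v\in S\cup\{\infty\}$, let $U_v\subset\Q_v^2$ be a small compact ball about $(A_0,B_0)$. We require that $\Delta\neq0$ on $U_v$, and for $v=p$ that $|\Delta|_p$ and the reduction type are constant on $U_p$.

For an integer $H$, let $\EE(H)$ be the set of curves $E:y^2=x^3+Ax+B$ with $(A,B)\in\Z^2$, with $(A,B)\in U_p$ for $p\in S$, and with $(A/H^4,B/H^6)\in U_\infty$, such that:
\begin{itemize}
\item[(i)] $p^2\nmid\Delta$ for all $p\notin S$;
\item[(ii)] $\sum_{p\notin S,\;p\mid\Delta}1/p\leq p_0^{-1/2}$;
\item[(iii)] the Galois module $E[\ell]$ is irreducible for each prime $\ell\mid n$.
\end{itemize}
As $H\to\infty$, condition (i) removes a proportion $O(1/p_0)$ of the pairs $(A,B)$, by the squarefree sieve for $\Delta$ in \cite[\S3]{BS}. The sum in (ii) has mean $O(1/p_0)$, and (iii) removes a proportion $o(1)$ by \cite{Du}. The constants here are absolute, so
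\begin{equation}\label{count}
\#\EE(H)\gg H^{10}.
\end{equation}
In (\ref{count}) and below, implied constants may depend on $n$, $\eta$, $S$ and the $U_v$ unless we say otherwise. They never depend on $H$, on $E$, or on the classes $\xi$ that we now construct.

\subsection{Curves of degree $n$ from Poitou--Tate duality}

Over a field $F$ of characteristic zero, a class $\xi\in H^1(F,E[n])$ twists the pair $(E,nO)$ into a torsor $C$ with a Galois-invariant divisor class of degree $n$. This divisor class comes from a line bundle $L$ over $F$ if and only if an obstruction $\ob(\xi)\in{\rm Br}(F)[n]$ vanishes. The map $\ob$ is a quadratic form that vanishes on the image of $E(F)$. Up to sign, its bilinear form is the cup product induced by the Weil pairing. For these facts see \cite{ON,CFOSS}.

\begin{proposition}\label{classes}
For each $E\in\EE(H)$ there are classes $\xi_1,\ldots,\xi_k\in H^1(\Q,E[n])$ such that:
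\begin{itemize}
\item[{\rm (a)}] each class has trivial obstruction;
\item[{\rm (b)}] each torsor has a point over $\Q_v$ for every place $v\neq q_1,\ldots,q_k$, and has a point over an unramified extension of each $\Q_{q_i}$;
\item[{\rm (c)}] for each prime $\ell\mid n$, the $\ell$-components of $\xi_1,\ldots,\xi_k$ are pairwise distinct.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a prime $\ell\mid n$. As $n$ is squarefree, $H^1(\Q_v,E[\ell])$ is the $\ell$-part of $H^1(\Q_v,E[n])$, and $\ob$ is $\ell$-torsion on it. The image $\KK_v$ of $E(\Q_v)$ in this group is its own annihilator.

The unramified subgroup of $H^1(\Q_{q_i},E)$ is $H^1(\F_{q_i},\Z/n\Z)\cong\Z/n\Z$, by \cite[Prop.~I.3.8]{Mi}. Let $J_i\subset H^1(\Q_{q_i},E[\ell])$ be the preimage of its subgroup of order $\ell$. Then $J_i^\perp\subset\KK_{q_i}\subset J_i$, with both indices equal to $\ell$. Hence $\ob$ induces a nondegenerate quadratic form on the plane $J_i/J_i^\perp$, and this form has an isotropic line. In suitable coordinates it is $x_iy_i$.

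Consider the classes in $H^1(\Q,E[\ell])$ that lie in $J_i$ at each $q_i$ and in $\KK_v$ at every other place. Let $W$ be their image in $\bigoplus_iJ_i/J_i^\perp$. By Poitou--Tate duality \cite[Thm.~2.3.4]{MR}, $W$ is its own annihilator, so $\dim W=k$. By reciprocity for the Brauer group, $\sum_ix_iy_i$ vanishes on $W$.

We claim that, after interchanging $x_i$ and $y_i$ for certain $i$, the forms $x_1,\ldots,x_k$ are independent on $W$. Make the interchanges, and choose a set $I$ of indices, so that the $x_i$ with $i\in I$ are independent on $W$ and $I$ is as large as possible. Let $w\in W$ be killed by these $x_i$. By maximality, $w$ is killed by $x_i$ and $y_i$ for all $i\notin I$. As $w$ is orthogonal to $W$, on which the $x_i$ with $i\in I$ take arbitrary values, $w$ is also killed by $y_i$ for $i\in I$. So $w=0$, and $\#I=k$.

For each $i$, take the element of $W$ on which $x_i=1$ and the other $x$-coordinates vanish. Every term of $\sum_lx_ly_l$ other than the $i$-th vanishes on it, and therefore so does the $i$-th. Any global class $\xi_{i,\ell}$ above it has obstruction zero at every place, and hence over $\Q$. We put $\xi_i=\sum_{\ell\mid n}\xi_{i,\ell}$. Components of coprime orders are orthogonal, so $\ob(\xi_i)=0$.
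\end{proof}

\subsection{The local structure of the space of hyperplanes}

We identify $H^0(E,\OO(nO))$ with $\Q^n$ by means of the monomials $1,x,y,x^2,xy,\ldots$, which have poles of orders $0,2,3,\ldots,n$. Translation by $R\in E[n]$ acts on the associated projective space by an element $\gamma_R\in\PGL_n(\Q(E[n]))$. No proper nonzero subspace is stable under all the $\gamma_R$ \cite{Mu}.

Let $\xi$ be one of the classes in Proposition~\ref{classes}, and let $(C,L)$ be the corresponding curve and line bundle. An isomorphism with $(E,\OO(nO))$ over $\Qb$ identifies $H^0(C,L)$ with a $\Q$-form $V_\xi$ of $\Qb^n$. There is a cocycle $(\xi_\sigma)$ representing $\xi$ such that each $\sigma\in\Gal(\Qb/\Q)$ acts on $V_\xi$ by a matrix representing $\gamma_{\xi_\sigma}$. The differential $\omega=dx/2y$ is invariant under translation, so it is defined over $\Q$ on $C$.

Put $g_\infty={\rm diag}(1,H^2,H^3,\ldots,H^n)$, and $g_p=1$ for $p\in S$. For each $v\in S\cup\{\infty\}$, fix an embedding $\Qb\subset\Qb_v$, and let $\|s\|_v$ be the maximum norm of $g_vs$. At $v=\infty$ we may rescale $E$ to the curve with coefficients $(A/H^4,B/H^6)$. This replaces $s$ by $g_\infty s$, and the standard differential of the rescaled curve is $H\omega$. With this understood, $E$ ranges over the compact set $U_v$ for every $v\in S\cup\{\infty\}$.

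\begin{lemma}\label{local}
Let $v\in S\cup\{\infty\}$, and suppose that $U_v$ is small enough.
\begin{itemize}
\item[{\rm (a)}] The space $V_\xi\otimes\Q_v$ has a basis with $|\det(g_ve_1,\ldots,g_ve_n)|_v\asymp\prod_i\|e_i\|_v$.
\item[{\rm (b)}] There is a nonzero $s_v\in V_\xi\otimes\Q_v$, and a ball about $s_v$ of radius $\gg\|s_v\|_v$, in which every section has divisor $\Spec\mathcal A_v$ for an \'etale $\Q_v$-algebra $\mathcal A_v$. This algebra is unramified if $v\in S$, is a field if $v=p_1$, and is $\R^{n-2j}\times\C^j$ if $v=\infty$. The curves with $n$ distinct marked points so obtained lie in a fixed compact set.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The splitting field $F$ of the cocycle over $\Q_v$ has bounded degree, so there are only finitely many possibilities for it. By Hilbert's Theorem 90, a scalar multiple of $g_v(V_\xi\otimes\Q_v)$ lies in $F^n$. It is the fixed space of a semilinear action of $\Gal(F/\Q_v)$. The matrices of this action are bounded in $\PGL_n$, because $U_v$ is compact. Their determinants have absolute value $1$, because the group is finite. So the matrices themselves are bounded. The traces, under this action, of the elements of a fixed $\Q_v$-basis of $F^n$ are then bounded fixed vectors, and the standard basis vectors are bounded $F$-linear combinations of them. Some $n$ of these traces give the required basis.

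(b) We first treat $E=E_0$, and any of the finitely many local classes that satisfy (a) and (b) of Proposition~\ref{classes} at $v$. For $v=p\in S$, let $F$ be the unramified extension of $\Q_p$ of degree $n'$. Here $n'$ is the order of the torsor $C$ over $\Q_p$ if $p=q_i$, while $n'=n$ if $p=p_1$, and $n'=1$ otherwise. Put $\mathcal A_p=F^{n/n'}$. Then $C$ has an $\mathcal A_p$-point, which defines a divisor $D_0$ of degree $n$.

We claim that the class of $L(-D_0)$ in $E(\Q_p)$ is a norm from $E(F)$. This is clear if $n'=1$. If $p=p_1$, the norm is surjective because $E$ has good reduction. If $p=q_i$, the Tate parametrization shows that the norms have index $n'$. They are contained in the group of classes represented by line bundles on $C$ over $\Q_p$, which also has index $n'$ by Lichtenbaum's theorem \cite{Li}. The two groups are therefore equal, and the claim follows.

Thus the fiber over $L$ of the sum map $\Res_{\mathcal A_v/\Q_v}C\to\Pic^n_C$ has a $\Q_v$-point. The same is true for $v=\infty$, since $C(\R)\neq\emptyset$ and $\mathcal A_\infty$ has a factor $\R$. This fiber is a form of $E^{n-1}$, so its $\Q_v$-points are Zariski dense. One of them gives a reduced divisor, and we let $s_v$ be a section with this divisor.

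If $U_v$ is small, then the local Galois module $E[n]$ is constant on it. For each local class, the twists of $E$ and of its linear system form smooth proper analytic families over $U_v$. In such a family, having a point over a given local field is a locally constant condition. So a class that satisfies our hypotheses for some $E$ in $U_v$ does so for $E_0$. By the implicit function theorem, the point $[s_v]$ extends to a section of the family of linear systems. By Krasner's lemma, the \'etale algebra is constant on a neighborhood of this section.
\end{proof}

Next let $\CC$ be the minimal regular model of $C$ over $\Z[1/S]$, and let $\LL$ be an extension of $L$ to $\CC$. For $p\notin S$, the curve $C$ has a $\Q_p$-point. By (i), the model $\CC\otimes\Z_p$ is then the Weierstrass model of $E$. Its special fiber is smooth, or is integral with a single node, and $\omega$ generates its dualizing sheaf. Define
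\[
\begin{array}{rcl}
\Lambda&=&\{s\in H^0(\CC,\LL):\|s\|_p\leq1\mbox{ for all }p\in S\},\\[.04in]
\Lambda'&=&\{s\in\Lambda:s\mbox{ vanishes at the node of }\CC_{\F_p}\mbox{ for each }p\notin S\mbox{ dividing }\Delta\}.
\end{array}
\]
These are lattices in $V_\xi$, and $[\Lambda:\Lambda']\ll H^{12}$. Let $\lambda_1\leq\cdots\leq\lambda_n$ and $\lambda_1'\leq\cdots\leq\lambda_n'$ be their successive minima with respect to $\|\cdot\|_\infty$.

We now describe these lattices locally by a list of matrices that does not depend on $\xi$. The sections in $\Z^n\subset H^0(E,\OO(nO))$ that vanish at the nodes outside $S$ form a lattice $g'\Z^n$, where $g'$ is an integer matrix with entries $O(H^{12})$. Let $\GG$ be the list of the $3n^2$ matrices
\[
\gamma_R,\qquad g'^{-1}\gamma_R,\qquad g_\infty\gamma_R\qquad\qquad(R\in E[n]).
\]
They have height $O(\log H)$ as points of projective space.

\begin{lemma}\label{norms}
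Let $e_1,\ldots,e_n$ be a reduced basis of $\Gamma=\Lambda$ or $\Lambda'$, with dual basis $e_1^*,\ldots,e_n^*$.
\begin{itemize}
\item[{\rm (a)}] For each place $w$ of $\Qb$ there is a norm $|\cdot|_w$ on $\Qb_w^n$, proportional to the maximum norm of $gs$ for some $g\in\GG$, with the following property. If $w$ lies above $v\in S\cup\{\infty\}$, then $|e_i|_w=\|e_i\|_v$ and $|e_i^*|_w\ll1/\|e_i\|_v$. Otherwise $|e_i|_w=|e_i^*|_w=1$.
\item[{\rm (b)}] If $s_1,\ldots,s_a\in\Gamma$ are linearly independent, then their span in $\Qb^n$ has height at most
\[
\sum_{i\leq a}\log\|s_i\|_\infty-\frac an\sum_{i\leq n}\log\|e_i\|_\infty+O(\log H).
\]
For large $H$, the implied constant here depends only on $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $v\in S\cup\{\infty\}$. Lemma~\ref{local}(a) implies that the same determinant estimate holds for our reduced basis, which at $p\in S$ is a basis of the unit ball and has $\|e_i\|_p\asymp1$. This proves the assertion at the chosen place above $v$. The other places above $v$ are its Galois conjugates, and Galois acts on $V_\xi$ by scalar multiples of the $\gamma_R$.

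Let $p\notin S$. Over $\Z_p$ we have $\LL\cong\OO((n-1)O+P)$ for a section $P$ of the smooth locus. As $p\nmid n$, we can write $P=nP'$, where $P'$ is a section of the smooth locus over an unramified extension. Translation by $P'$ is an automorphism of the Weierstrass model that fixes the node, and it identifies $\LL$ with $\OO(nO)$. This identification differs from the one used to define $V_\xi$ by a scalar and a translation in $E[n]$. So at any $w\mid p$, the lattice spanned by $\Gamma$ is a scalar multiple of the one spanned by $\gamma_R\Z^n$ or $\gamma_Rg'\Z^n$, for some $R$.

(b) Consider the normalized product over all places of
\[
|s_1\wedge\cdots\wedge s_a|_w\,/\,|e_1\wedge\cdots\wedge e_n|_w^{a/n}.
\]
By (a), it is $\ll\prod_{i\leq a}\|s_i\|_\infty/\prod_{i\leq n}\|e_i\|_\infty^{a/n}$. It is unchanged if the norms are rescaled. Replacing them by the standard maximum norms changes its logarithm by $O(1+\sum_{g\in\GG}h(g))$. After this replacement, its logarithm is the height of the span, by the product formula.
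\end{proof}

\subsection{Well-roundedness}

\begin{proposition}\label{round}
Assume {\rm (V)}, and let $k$ be large enough in terms of $n$ and $\eta$. Then for large $H$ and every $E\in\EE(H)$, at least one of the classes $\xi_1,\ldots,\xi_k$ satisfies
\begin{equation}\label{wr}
\lambda_n\leq H^\eta\lambda_1\qquad\mbox{and}\qquad\lambda_n'\leq H^\eta\lambda_1'.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that (\ref{wr}) fails for $\xi$. Then one of the two lattices has a reduced basis with $\|e_{a+1}\|_\infty\gg H^{\eta/n}\|e_a\|_\infty$ for some $a<n$. Let $\theta\subset\Qb^n$ be the span of $e_1,\ldots,e_a$. Then $\sigma(\theta)=\gamma_{\xi_\sigma}\theta$ for all $\sigma$.

We first show that different classes $\xi_i$ give different subspaces $\theta$. The stabilizer of $\theta$ in $E[n]$ is a proper subgroup, and it is Galois stable. By (iii), it meets $E[\ell]$ trivially for some $\ell\mid n$. If $\xi$ and $\xi'$ give the same $\theta$, then $\xi_\sigma-\xi'_\sigma$ lies in this stabilizer for all $\sigma$. So $\xi$ and $\xi'$ have the same $\ell$-component, and they are equal by Proposition~\ref{classes}(c).

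It now suffices to bound the number of subspaces $\theta$, for given $E$ and $a$, in terms of $n$ and $\eta$ alone. Choose a smooth projective compactification $Y$ of $\PGL_n^{3n^2}\times\Gr(a,n)$ to which the following maps extend: the projection $\pi$ to $(\P^{n^2-1})^{3n^2}\subset\P^N$, and each of the maps
\begin{equation}\label{maps}
((g_i),\theta)\longmapsto g_i\theta\in\Gr(a,n).
\end{equation}
We apply Theorem~\ref{crit} to the points $P=(\GG,\theta)$, taking $D$ empty, $d=|\Delta|\prod_{p\in S}p$, and $d_P=1$. For given $E$, all these points lie in one fiber of $\pi$.

The point $P$ is defined over the splitting field of $E[n]$ and of the cocycle. This field has bounded degree, and is unramified outside $d$ by Proposition~\ref{classes}(b). The height of $P$ is $O(\log H)$ by Lemma~\ref{norms}(b). Thus Conditions 1 and 2 hold for large $H$, with $r$ and $\kappa$ depending only on $n$.

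The kernel of $d\pi_P$ is $\Hom(\theta,\Qb^n/\theta)$, and its dual is spanned by the forms
\[
\tau\longmapsto e_l^*(\tau e_i)\qquad(i\leq a<l).
\]
At a place $w$, the operator norm of $\tau$ for $|\cdot|_w$ is the standard norm of the image of $\tau$ under one of the maps (\ref{maps}). By (\ref{funct}), it is at most $c_w$ times the norm of $\tau$ on $Y$. By Lemma~\ref{norms}(a), each of our forms therefore has size $\ll\|e_i\|_\infty/\|e_l\|_\infty\ll H^{-\eta/n}$. So Condition~3 holds for large $H$, with $\eta/2n$ in place of $\eta$. None of the data $Y,\pi,r,\kappa,\eta/2n$ depends on $k$, and the proposition follows.
\end{proof}

\section{A squarefree sieve for hyperplane sections}

For each $E\in\EE(H)$, we now fix a class satisfying (\ref{wr}) and a reduced basis $e_1,\ldots,e_n$ of $\Lambda$. We write $s=\sum_iu_ie_i$.

\subsection{The discriminant form}

Suppose that $s\in\Lambda$ is nonzero modulo every $p\notin S$. As the fibers of $\CC$ are integral, the divisor of $s$ on $\CC$ is $\Spec R_s$, where $R_s$ is a free $\Z[1/S]$-algebra of rank $n$.

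\begin{lemma}\label{form}
There is an irreducible form $F\in\Z[u_1,\ldots,u_n]$ of degree $2n$, with coefficients of size $H^{O(1)}$, such that:
\begin{itemize}
\item[{\rm (a)}] for $s$ as above, $F(u)$ equals $\Disc(R_s)$ up to a unit of $\Z[1/S]$;
\item[{\rm (b)}] $|F(u)|\ll H^{2n-2}\,\|s\|_\infty^{2n}/(\lambda_1\cdots\lambda_n)^2$;
\item[{\rm (c)}] $F$ is nonzero modulo every $p\notin S$;
\item[{\rm (d)}] if the divisor of $s$ modulo $p\notin S$ has at most $n-2$ distinct geometric points, then $F$ and all its partial derivatives vanish at $u$ modulo $p$; if it has exactly $n-1$ distinct points, none of them a node, then some partial derivative does not vanish.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $s$ has distinct zeros $P_1,\ldots,P_n$. Apply duality to the sequence $0\to\LL^{-1}\to\OO_\CC\to\OO_{\Spec R_s}\to0$. It shows that
\[
(t,\alpha)\longmapsto\sum_i\alpha(P_i)\,\Res_{P_i}(t\omega/s)
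\]
is a perfect pairing between $H^0(\CC,\LL)/\langle s\rangle$ and $R_s/\langle1\rangle$. Since the residues sum to zero, it follows that $\Disc(R_s)$ is a unit times
\begin{equation}\label{resid}
F(u)=\frac{\det(s,t_1,\ldots,t_{n-1})^2}{\det\bigl(\Res_{P_i}(t_l\omega/s)\bigr)_{i,l<n}^2}.
\end{equation}
Here $t_1,\ldots,t_{n-1}$ are any sections that complete $s$ to a basis, and the upper determinant is taken with respect to $e_1,\ldots,e_n$. The right side is homogeneous of degree $2n$ in $u$. The argument applies after any base change, so $F$ is regular on the complement of the origin in $\A^n_{\Z[1/S]}$. Hence $F$ is a polynomial over $\Z[1/S]$, and (a) holds.

For $(E,\OO(nO))$ with its monomial basis, formula (\ref{resid}) gives a form whose coefficients are regular functions of $(A,B)$ where $\Delta\neq0$. They are therefore bounded on each $U_v$. Passing to the basis $e_1,\ldots,e_n$ divides the form by $\det(e_1,\ldots,e_n)^2$, and dividing $\omega$ by $H$ multiplies it by $H^{2n-2}$. So Lemma~\ref{local}(a) gives (b) for all complex $u$, and shows that the coefficients of $F$ have bounded denominators. We clear these denominators. The bound on the coefficients follows from (b) and (\ref{wr}).

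The zero set of $F$ is the dual variety of $C$, which is irreducible of degree $2n$. So $F$ is irreducible. Part (c) holds because each geometric fiber of $\CC$ has reduced hyperplane sections. In the first case of (d), the trace form of $R_s$ has corank at least $2$ modulo $p$, so $F$ vanishes to order at least $2$. In the second case, move $s$ in the direction of a section that does not vanish at the double point. As $p$ is odd, the discriminant vanishes only to first order in this direction.
\end{proof}

\subsection{The sieve}

By adding to $e_n$ a bounded combination of the other basis vectors, we may assume that the coefficient $f_0$ of $u_n^{2n}$ in $F$ is nonzero. Put $T=\lceil H^{3\eta}\rceil$. By Lemma~\ref{local}(b), there are a bounded integer $M$, composed of primes in $S$, and a vector $u^{(0)}\in\Z^n$, such that the box
\[
\BB=u^{(0)}+M\cdot\{1,\ldots,T\}^n
\]
has the following property. For every $u\in\BB$ and every $v\in S\cup\{\infty\}$, the section $s$ lies in a scalar multiple of the ball about $s_v$, and
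\begin{equation}\label{ssize}
\|s\|_\infty\asymp T\lambda_n,\qquad\qquad\|s\|_p\asymp1\quad(p\in S).
\end{equation}
In particular $F(u)\neq0$ on $\BB$.

\begin{proposition}\label{sieve}
Assume {\rm (V)}, and let $p_0$ be large enough in terms of $n$. Then for large $H$ there exists $u\in\BB$ such that:
\begin{itemize}
\item[{\rm (a)}] for every $p\notin S$, the section $s$ is nonzero modulo $p$, and its divisor modulo $p$ contains no node and has at least $n-1$ distinct geometric points;
\item[{\rm (b)}] the product of the primes $p\notin S$ with $p^2\mid F(u)$ is at most $H^\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a) we use Ekedahl's sieve \cite{Ek} as in \cite[\S3]{Bh}, allowing for the dependence of $F$ on $H$. The divisors in a fiber of $\CC$ that avoid the node and have at most $n-2$ distinct points form a set of codimension $2$ and bounded degree in the linear system. So (a) excludes $O(p^{n-2})$ residue classes modulo $p$, and a further $p^{n-1}$ if $p\mid\Delta$. By (ii), the primes $p\leq T$ remove a proportion $O(p_0^{-1/2})$ of $\BB$. The constant here depends only on $n$, so this proportion is less than $1/2$.

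Now let $p>T$. If (a) fails at $p$, then $p\mid F(u)$. Only $O(1)$ primes $p>T$ divide $f_0\Delta$, and each removes a proportion $O(1/T)$ by Lemma~\ref{form}(c). If (a) fails at any other $p>T$, then by Lemma~\ref{form}(d) the prime $p$ divides $G(u_1,\ldots,u_{n-1})$, where $G$ is the resultant of $F$ and $\partial F/\partial u_n$ with respect to $u_n$. The polynomial $G$ is nonzero, so it vanishes on a proportion $O(1/T)$ of $\BB$. Each nonzero value of $G$ is $H^{O(1)}$, and so has $O(1)$ prime factors $p>T$. For each such $p\nmid f_0$, at most $2n$ values of $u_n$ satisfy $p\mid F(u)$. Hence (a) holds on a proportion at least $1/2-o(1)$ of $\BB$.

For (b) we use Theorem~\ref{crit}, which here plays the part of the ABC conjecture in the work of Granville \cite{Gr} and Poonen \cite{Po}. Suppose that $u$ satisfies (a) but not (b). By Lemma~\ref{form}(d), there is an index $i$ for which
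\begin{equation}\label{ybig}
y:=\prod_{p\notin S,\;p^2\mid F(u),\;p\,\nmid\,(\partial F/\partial u_i)(u)}p\;\;>\;H^{\eta/n}.
\end{equation}
Fix $i$, and put $Z=\lceil H^{\eta/4n}\rceil$. Cut each line of $\BB$ parallel to the $i$-th axis into $O(T/Z)$ segments of at most $Z$ points. On a segment, $F$ becomes a polynomial $f(z)$, with $1\leq z\leq Z$, whose coefficients are integers of size $H^{O(1)}$. Since $F$ is irreducible and involves $u_i$, the polynomial $f$ is nonconstant and separable for all but a proportion $O(1/T)$ of the lines. It suffices to show that (\ref{ybig}) then holds for only $O(1)$ points of each segment.

Let $Y$ be a smooth projective compactification of $\{(f,z)\in\A^{2n+1}\times\A^1:f(z)\neq0\}$. We choose it so that $f$ extends to a morphism $\pi:Y\to\P^{2n+1}$, so that $z$ and $f(z)$ extend to morphisms to $\P^1$, and so that the zeros and poles of $f(z)$ form a simple normal crossings divisor $D$. Let $d$ be a fixed multiple of the absolute value of the resultant of $f$ and $f'$. For $P=(f,z)$, let $d_P$ be the product of the primes that divide $f(z)$ but not $f'(z)$. Then Conditions 1 and 2 hold.

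The dual of $\ker(d\pi_P)$ is spanned by $dz$. We estimate its norms up to the constants in (\ref{funct}). Using the morphism $z$, we find that $dz$ has norm at most $Z^2$ at infinity and at most $1$ at each prime. Using the morphism $f(z)$, we find that $f'(z)\,dz/f(z)$ has norm at most $1$ everywhere. So $dz$ has norm at most $|f(z)|_p$ at each $p\mid d_P$. If (\ref{ybig}) holds, its size is therefore
\[
\ll Z^2/(d_P\,y)\ll H^{-\eta/2n}/d_P.
\]
Thus Condition 3 holds with $\eta/3n$ in place of $\eta$, and Theorem~\ref{crit} gives the required bound.
\end{proof}

\section{The discriminants are distinct (Proofs of Theorems \ref{main}--\ref{ell})}

For each $E\in\EE(H)$, choose $s$ as in Proposition~\ref{sieve}, and put $K_E=R_s\otimes\Q$.

\subsection{Proof of Theorem~\ref{ell}(a)}

By Lemma~\ref{local}(b), the algebra $K_E$ is a field, because its completion at $p_1$ is a field. It has $j$ complex places and is unramified at the primes in $S$. At a prime $p\notin S$, Proposition~\ref{sieve}(a) shows that inertia acts on the zeros of $s$ trivially or through a single transposition. As $p$ is odd, $p^2\nmid\Disc(K_E)$. So $\Disc(K_E)$ is squarefree, and $K_E$ is an $S_n$-field. Moreover $\Disc(K_E)$ divides $F(u)$. By Lemma~\ref{form}(b), (\ref{wr}) and (\ref{ssize}),
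\[
|\Disc(K_E)|\ll H^{2n-2}(T\lambda_n/\lambda_1)^{2n}\ll H^{2n-2+8n\eta}.
\]
Taking $\eta\leq\epsilon/8n$ proves (a).

\subsection{Proof of Theorem~\ref{ell}(b)}

We recall some standard facts on the stack $\overline M_{1,n}$ of stable $n$-pointed curves of genus one (see \cite{Kn} and \cite[Ch.~XIII]{ACG}). It is smooth over $\Z$, and its boundary has normal crossings. The fiber of its logarithmic cotangent bundle at $(X;P_1,\ldots,P_n)$ is $H^0(X,\omega_X^2(P_1+\cdots+P_n))$. The residue along the boundary branch belonging to a node of $X$ is given, up to sign, by evaluation at that node.

Let $\UU\subset\overline M_{1,n}$ be the open locus of curves without automorphisms, which is a smooth quasi-projective scheme. Let $D_\UU$ be the union of the boundary divisors along which exactly two marked points lie on a rational tail. Note that the divisor $\delta_{\rm irr}$ of irreducible nodal curves is {\it not} included in $D_\UU$. Let $Y$ be a smooth projective compactification of $\UU_\Q$ in which the closure $D$ of $D_\UU$ has simple normal crossings, and let $\pi:Y\to\P^0$ be the constant map. These choices depend only on $n$. So we may suppose that $p_0$ is large enough for $(Y,D)$ to have a smooth model over $\Z[1/S]$ containing $(\UU,D_\UU)$.

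Order the zeros $P_1,\ldots,P_n$ of $s$, and let $P=(C;P_1,\ldots,P_n)\in Y(\Qb)$. Put $d=|\Disc(K_E)|\prod_{p\in S}p$, and let $d_P\leq H^\eta$ be the product in Proposition~\ref{sieve}(b). We verify the three conditions of Theorem~\ref{crit}.

\medskip\noindent
{\it Condition $1$.} The point $P$ is defined over the Galois closure of $K_E$, which is unramified outside $d$. By Lemma~\ref{norms}(b), the point $[s]\in\P^{n-1}(\Qb)$ has height $O(\log H)$. The same is then true of the zeros of $s$ on $E$, and hence of $P$.

\medskip\noindent
{\it Condition $2$.} Let $w$ be a place of that Galois closure above $p\notin S$, with valuation ring $\OO_w$. By Proposition~\ref{sieve}(a), the sections $P_i$ of $\CC\otimes\OO_w$ avoid the node, and at most two of them meet. The stable model of $P$ is thus $\CC\otimes\OO_w$ itself, or is obtained from it by inserting one rational tail. Its component of genus one has at least $n-1\geq5$ marked or attaching points, so it has no automorphisms. Therefore $P$ extends to an $\OO_w$-point of $\UU$, and it meets $D_\UU$ only if $p\mid F(u)$. Such a prime divides $\Disc(K_E)$ or $d_P$.

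\medskip\noindent
{\it Condition $3$.} Let $t$ run over a reduced basis of $\Lambda'$. The quadratic differentials
\[
\varphi_t=(t/s)\,\omega^2
\]
form a basis of the cotangent space at $P$.

Let $w\mid p\notin S$. Then $\varphi_t$ is a section of $\omega^2(P_1+\cdots+P_n)$ on $\CC\otimes\OO_w$, and it remains one on the stable model. Indeed, suppose that two sections meet, and are given by $z=\pm a$ in a local coordinate. Near them, $\varphi_t$ is a regular function times
\[
\frac{dz^2}{z^2-a^2}=\frac{d\zeta^2}{\zeta^2-1},
\]
where $\zeta=z/a$ is the coordinate on the tail. So $\varphi_t$ is integral in the logarithmic cotangent bundle of the whole boundary. If $p\nmid\Delta$, then $P$ does not meet $\delta_{\rm irr}$ at $w$. If $p\mid\Delta$, then a local equation of $\delta_{\rm irr}$ pulls back to a generator of $p\OO_w$, because $p^2\nmid\Delta$. In this case $t$ vanishes at the node modulo $p$, while $s$ does not. So the residue of $\varphi_t$ along $\delta_{\rm irr}$ is zero in $\OO_w/p\OO_w$. In both cases $\varphi_t$ is integral in $\Omega^1_\UU(\log D_\UU)$, that is, $\|\varphi_t\|_w\leq1$.

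At the places above $S\cup\{\infty\}$, our pointed curves lie in fixed compact sets by Lemma~\ref{local}(b). Hence $\|\varphi_t\|_w\ll\|t\|_p/\|s\|_p\ll1$ for $w\mid p\in S$. At an infinite place, the differential of the rescaled curve is $H\omega$, so $\|\varphi_t\|_w\ll H^{-2}\|t\|_\infty/\|s\|_\infty$. Finally, (\ref{wr}) and the bound $[\Lambda:\Lambda']\ll H^{12}$ give
\[
\|t\|_\infty\ll\lambda_n'\leq H^\eta(\lambda_1'\cdots\lambda_n')^{1/n}\ll H^{\eta+12/n}\lambda_n.
\]
By (\ref{ssize}), and because $n\geq6$, the size of $\varphi_t$ is
\[
\ll H^{\eta+12/n-2}/T\leq H^{-2\eta}.
\]
As $d_P\leq H^\eta$, Condition 3 holds for large $H$ with $\eta/2$ in place of $\eta$.

\medskip
By Theorem~\ref{crit}, each value of $\Disc(K_E)$ arises from only $O(1)$ points $P$, and so from only $O(1)$ values of the $j$-invariant of $E$. By (i), the denominator of the $j$-invariant determines the part of $\Delta$ prime to $S$, and the remaining part of $|\Delta|$ is constant on $\EE(H)$. The $j$-invariant and $|\Delta|$ together determine $(A,B)$ up to boundedly many choices. This proves (b). In view of (\ref{count}), the proof of Theorem~\ref{ell} is complete.

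\subsection{Proofs of Theorems~\ref{main} and \ref{unr}}

Given a large $X$, apply Theorem~\ref{ell} with $H$ an integer close to a small constant times $X^{1/(2n-2+\epsilon)}$. We obtain $\gg H^{10}\gg X^{5/(n-1)-\epsilon}$ distinct squarefree discriminants of absolute value less than $X$. This proves Theorem~\ref{main}.

For each such discriminant $d$, the quadratic field $\Q(\sqrt d)$ has discriminant $d$. The Galois closure of $K_E$ is an $A_n$-extension of $\Q(\sqrt d)$, unramified at all finite places. If $j=0$, this Galois closure is totally real. If $j=1$, then $d<0$. In either case the extension is also unramified at infinity, and Theorem~\ref{unr} follows.

\begin{thebibliography}{99}

\bibitem{Ab} D.\ Abramovich, Uniformity of stably integral points on elliptic curves, {\it Invent.\ Math.} {\bf 127} (1997).

\bibitem{ACG} E.\ Arbarello, M.\ Cornalba, and P.\ Griffiths, {\it Geometry of Algebraic Curves}, Vol.\ II, Springer, 2011.

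\bibitem{Bh} M.\ Bhargava, The geometric sieve and the density of squarefree values of invariant polynomials, arXiv:1402.0031.

\bibitem{BS} M.\ Bhargava and A.\ Shankar, Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves, {\it Ann.\ of Math.} {\bf 181} (2015).

\bibitem{BSW1} M.\ Bhargava, A.\ Shankar, and X.\ Wang, Squarefree values of polynomial discriminants I, {\it Invent.\ Math.} {\bf 228} (2022).

\bibitem{BSW2} M.\ Bhargava, A.\ Shankar, and X.\ Wang, Squarefree values of polynomial discriminants II, arXiv:2207.05592.

\bibitem{CHM} L.\ Caporaso, J.\ Harris, and B.\ Mazur, Uniformity of rational points, {\it J.\ Amer.\ Math.\ Soc.} {\bf 10} (1997).

\bibitem{CFOSS} J.\ Cremona, T.\ Fisher, C.\ O'Neil, D.\ Simon, and M.\ Stoll, Explicit $n$-descent on elliptic curves, I.\ Algebra, {\it J.\ Reine Angew.\ Math.} {\bf 615} (2008).

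\bibitem{Du} W.\ Duke, Elliptic curves with no exceptional primes, {\it C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.} {\bf 325} (1997).

\bibitem{Ek} T.\ Ekedahl, An infinite version of the Chinese remainder theorem, {\it Comment.\ Math.\ Univ.\ St.\ Paul.} {\bf 40} (1991).

\bibitem{EV} J.\ Ellenberg and A.\ Venkatesh, The number of extensions of a number field with fixed degree and bounded discriminant, {\it Ann.\ of Math.} {\bf 163} (2006).

\bibitem{Gr} A.\ Granville, ABC allows us to count squarefrees, {\it Internat.\ Math.\ Res.\ Notices} (1998).

\bibitem{Ke} K.\ Kedlaya, A construction of polynomials with squarefree discriminants, {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 140} (2012).

\bibitem{Kn} F.\ Knudsen, The projectivity of the moduli space of stable curves, II and III, {\it Math.\ Scand.} {\bf 52} (1983).

\bibitem{Ko} T.\ Kondo, Algebraic number fields with the discriminant equal to that of a quadratic number field, {\it J.\ Math.\ Soc.\ Japan} {\bf 47} (1995).

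\bibitem{Li} S.\ Lichtenbaum, The period-index problem for elliptic curves, {\it Amer.\ J.\ Math.} {\bf 90} (1968).

\bibitem{MR} B.\ Mazur and K.\ Rubin, Kolyvagin systems, {\it Mem.\ Amer.\ Math.\ Soc.} {\bf 168} (2004).

\bibitem{Mi} J.\ S.\ Milne, {\it Arithmetic Duality Theorems}, 2nd ed., 2006.

\bibitem{Mu} D.\ Mumford, On the equations defining abelian varieties I, {\it Invent.\ Math.} {\bf 1} (1966).

\bibitem{ON} C.\ O'Neil, The period-index obstruction for elliptic curves, {\it J.\ Number Theory} {\bf 95} (2002).

\bibitem{OAI} OpenAI, Vojta's conjecture and strong Bombieri--Lang, preprint, December 11, 2026.

\bibitem{Po} B.\ Poonen, Squarefree values of multivariable polynomials, {\it Duke Math.\ J.} {\bf 118} (2003).

\bibitem{PR} B.\ Poonen and E.\ Rains, Random maximal isotropic subspaces and Selmer groups, {\it J.\ Amer.\ Math.\ Soc.} {\bf 25} (2012).

\bibitem{Ra} L.\ Radi\v{c}evi\'c, Capitulation discriminants of genus one curves, preprint, 2022.

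\bibitem{Vo} P.\ Vojta, A more general $abc$ conjecture, {\it Internat.\ Math.\ Res.\ Notices} (1998), no.\ 21, 1103--1116.

\end{thebibliography}

\end{document}
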